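\documentclass[aps,twocolumn,pre,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Critical damping of speed waves in flocks: a model-independent optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flock must carry a change of speed over long distances and then recover its cruising state quickly. A perturbative study of the one-dimensional telegraph equation has indicated that recovery is fastest at critical damping. Here we show that critical damping is optimal, in any dimension, among all dynamics with the same front speed $c$ and static range $\xi$, and that every optimal dynamics shares its dispersion relation. No equation of motion is assumed. The result follows from two sharp integral bounds on the complex frequencies of the modes. The first states that the Lorentzian average of the relaxation rate over wave numbers is at most $c/\xi$. The second forces every nearly optimal flock to be nearly critically damped, with explicit constants. After the removal of a point stimulus, critical damping gives the exact minimum of the return time at every threshold in $d=1,2,3$. In $d=1$ we extend this to nonlinear speed control, including marginal confinement. We close with a test of the bounds based on correlation data.
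\end{abstract}

\maketitle

\section{Introduction}

An animal group reacts as a unit when information available to a few members reaches all the others. Starling flocks are among the best documented examples. Turns cross them at constant speed \cite{attanasi}, predator attacks trigger traveling waves \cite{procaccini}, and the flight speeds of different birds are correlated over distances comparable to the size of the group \cite{scalefree,bialek}. Long range has a cost, because a disturbance that survives long enough to travel far also takes long to disappear. How fast can a flock recover, given the distance its signals must cover?

Cavagna, Conti, Giardina and Grigera \cite{source} raised the question of recovery for the speed of flight. They modeled speed fluctuations by the telegraph equation, solved it in $d=1$, and concluded that the critical damping line minimizes the return time and attracts its steepest descent. Their argument compares the members of a two-parameter family. It uses a first-order expansion on one side of the line and an exponential envelope on the other.

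Later work gives reasons to look outside that family. Field data favor a nonlinear, marginal control of the speed \cite{marginal}. Measured velocity correlations do not show the peaks predicted by the simplest inertial theory of turning \cite{soliton}, and non-reciprocal interactions can change the way signals propagate \cite{sandoval}. Birds also have reaction times and internal states. A richer dynamics might therefore outperform critical damping. Indeed, even a single oscillator reaches a finite threshold sooner when it is not critically damped \cite{lelas}.

In this paper we compare critical damping with all dynamics having the same front speed $c$ and static range $\xi$. It is easy to see that the return rate $\Gamma$ cannot exceed $c/\xi$, and bounds of this kind are known \cite{poulin,kastoryano}. The harder problem is to find which dynamics reach or approach this limit. We solve it through two sum rules, in the form of inequalities, that constrain the dispersion relation at all real wave numbers. They show that the limit is reached only with the critically damped law $\omega=ck+i\Gamma$, and they bound the departure from this law when the limit is missed by a given amount. We then show that critical damping can be approached from any non-oscillating response without ever slowing the return. Finally, we obtain exact minimum return times at finite threshold, for linear and nonlinear speed control.

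\section{A general description of the speed response}

\subsection{The telegraph equation}

Let $u(\x,t)$ be the deviation from the cruising speed at the point $\x\in\mathbb R^d$ of the flock. As in \cite{source}, the system is infinite. The reference model is
\begin{equation}
\partial_t^2u+2\gamma\,\partial_tu+\omega_0^2u-c^2\nabla^2u=\zeta ,
\label{tel}
\end{equation}
with friction $\gamma>0$, anchoring frequency $\omega_0>0$ and stimulus $\zeta$. Its modes $e^{i(\omega t-\mathbf k\cdot\x)}$ obey
\begin{equation}
\omega=i\gamma\pm\sqrt{c^2k^2-\varepsilon^2},\qquad \varepsilon^2=\gamma^2-\omega_0^2 .
\end{equation}
Critical damping is the case $\varepsilon=0$, which is Heaviside's condition for a distortionless line \cite{burke}. The correlation length is $c/\omega_0$.

\subsection{Admissible responses}

We now drop Eq.~\eqref{tel}. Let $u(\x,t)$, $t\ge0$, be a real measurable function describing the response to a brief local perturbation, averaged over the noise if there is any. Fix a unit vector $\mathbf n$ and put $y=\mathbf n\cdot\x$. We call the response \emph{admissible} if it has three properties.

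(i) \emph{Finite front speed.} For some $r_0\ge0$, $u=0$ whenever $|\x|>r_0+ct$.

(ii) \emph{Relaxation.} The integral $\int|u|\,d\x$ is bounded on bounded time intervals, and the return rate
\begin{equation}
\Gamma=-\limsup_{t\to\infty}\frac1t\log\sup_\x|u(\x,t)|
\end{equation}
is positive.

(iii) \emph{Nonzero range.} The integrated signal
\begin{equation}
\chi(\x)=\int_0^\infty u(\x,t)\,dt
\end{equation}
is nonnegative for large $y$, and
\begin{equation}
\kappa=\frac1\xi=\sup\Big\{p\ge0:\int e^{py}|\chi|\,d\x<\infty\Big\}
\end{equation}
is finite.

The function $\chi$ is the distance a bird gains along its path because of the signal. In linear response it is proportional to the static profile produced by the same stimulus held forever. At equilibrium this profile is given by the equal-time correlation function, so $\xi$ is the correlation length. Some constraint on the range is needed, since a flock that transmits nothing recovers at once.

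We do not assume linearity, isotropy, detailed balance or absence of memory, and $u$ itself may change sign.

\subsection{Return time and range}

The return time of the flock at threshold $1/q$ is
\begin{equation}
\tau(q)=\inf\Big\{t\ge0:\ \sup_{\x,\;t'\ge t}|u(\x,t')|\le1/q\Big\}.
\end{equation}
It satisfies $\limsup_{q\to\infty}\tau(q)/\log q=1/\Gamma$. For small thresholds, minimizing $\tau$ thus amounts to maximizing $\Gamma$.

The volume reached by the signal grows polynomially in time. Hence (i) and (ii) give
\begin{equation}
\int|u(\x,t)|\,d\x\le C_b\,e^{-bt}\qquad\text{for all }0<b<\Gamma .
\label{L1}
\end{equation}
Since $y\le r_0+ct$ on the support of $u$, the function $e^{py}u$ is integrable in space and time for $0\le p<\Gamma/c$. Therefore
\begin{equation}
\Gamma\le c/\xi .
\label{basic}
\end{equation}

\section{Two sum rules for the dispersion relation}

\subsection{Modes without an equation of motion}

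For real $k$ define the mode amplitude and its relaxation rate,
\begin{align}
\hat u(k,t)&=\int e^{iky}u(\x,t)\,d\x ,\\
\Gamma(k)&=-\limsup_{t\to\infty}\frac1t\log|\hat u(k,t)| .
\end{align}
By \eqref{L1}, $\Gamma(k)\ge\Gamma$. The transform
\begin{equation}
\tilde u(k,\omega)=\int_0^\infty e^{-i\omega t}\,\hat u(k,t)\,dt
\end{equation}
is analytic for $\im\omega<\Gamma(k)$, and its singularities are the complex frequencies of the mode. They need not be poles.

Let $R(k)$ be the radius of convergence of the Taylor series of $\tilde u(k,\cdot)$ at the real point $\omega=ck$. If it is finite, the circle of convergence contains a singular point. We call any such point $\omega(k)$, so that
\begin{equation}
R(k)=|\omega(k)-ck|,\qquad \im\omega(k)\ge\Gamma .
\label{R}
\end{equation}
Thus $\omega(k)$ is the complex frequency closest to that of a free wave. Averages over wave numbers will be taken with the normalized Lorentzian weight
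\begin{equation}
\langle f\rangle=\frac1\pi\int_{-\infty}^{\infty}\frac{\xi\,dk}{1+k^2\xi^2}\,f(k).
\end{equation}

\medskip
\noindent\textbf{Sum rules.} \emph{Every admissible response, in any dimension, satisfies}
\begin{equation}
\langle\Gamma(k)\rangle\le\frac c\xi .
\label{sum1}
\end{equation}
\emph{If its return rate is within a factor $e$ of the limit \eqref{basic}, that is $\Gamma\ge c/(e\xi)$, then also}
\begin{equation}
\langle\log R(k)\rangle\le\log\frac c\xi .
\label{sum2}
\end{equation}

The bound \eqref{basic} concerns only the slowest mode. Equation~\eqref{sum1} places the same bound on the average over all modes, and \eqref{sum2} involves the real part of the frequency as well.

\subsection{Toy model: the bounds are attained}
\label{toy}

Take Eq.~\eqref{tel} with $\zeta=0$, $u(\x,0)=f(\x)$ and $\partial_tu(\x,0)=0$. Here $f\ge0$ is a smooth, nonzero, compactly supported version of the pulse of \cite{source}. With $S=\sqrt{\varepsilon^2-c^2k^2}$,
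\begin{align}
\hat u&=\hat f(k)\,e^{-\gamma t}\Big[\cosh St+\frac\gamma S\sinh St\Big],\\
\tilde u&=\hat f(k)\,\frac{i\omega+2\gamma}{(i\omega+\gamma)^2-S^2}.
\end{align}
In every direction $|\hat u|\le|\hat f|(1+\gamma t)e^{-(\gamma-\re\varepsilon)t}$, and the mode $k=0$ decays at exactly this exponential rate. Fourier inversion then gives $\Gamma=\gamma-\re\varepsilon$. Integrating \eqref{tel} in time gives $(\omega_0^2-c^2\nabla^2)\chi=2\gamma f$, so $\chi>0$ and $\xi=c/\omega_0$. The response is admissible, and $\Gamma=c/\xi$ precisely when $\varepsilon=0$.

Both sum rules are equalities for all $\varepsilon^2\ge0$. To see this, put
\begin{equation}
S(p)=\sqrt{\varepsilon^2+c^2p^2},\qquad Z(p)=\gamma+cp-S(p),
\end{equation}
with the principal root for $\re p>0$, extended by continuity to $p=ik$. The numbers $S$ and $p$ lie in the same quadrant, so
\[
|S-cp|^2\le|S-cp|\,|S+cp|=\varepsilon^2 .
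\]
Hence $|Z-\gamma|\le\varepsilon<\gamma$, and both $\re Z$ and $\log|Z|$ are bounded harmonic functions. Away from the isolated zeros of $\hat f$ we have $\re Z(ik)=\Gamma(k)$. Also $|Z(ik)|=R(k)$, because $i\omega=-\gamma+S$ is the nearer pole. The Lorentzian weight is the Poisson kernel of the point $p=\kappa$, where $S=\gamma$ and $Z=c/\xi$. This proves equality.

The ratio $\Gamma\xi/c$ takes every value in $(0,1]$ in this family. Neither bound can therefore be improved, even if this ratio is known.

\subsection{Derivation}

In general there is no analytic branch $S(p)$ to work with. We use instead the Taylor coefficients of the response in the frame of the front, which are always analytic. Two classical theorems are needed.

\emph{Poisson inequality} (\cite{garnett}, Ch.~II). If $h$ is bounded and analytic for $\re p>0$ and continuous up to the imaginary axis, then
\begin{equation}
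\log|h(p)|\le\int P_p(k)\log|h(ik)|\,dk ,
\label{poisson}
\end{equation}
where $P_p(k)=\re p/(\pi|p-ik|^2)$ has unit integral.

\emph{Landau's theorem} (\cite{widder}, Ch.~II). If the Laplace transform of a nonnegative function has a finite abscissa of convergence, that real point is a singularity. We apply it to
\begin{equation}
X(p)=\int e^{py}\chi(\x)\,d\x ,
\end{equation}
which is analytic for $0<\re p<\kappa$. By (iii), $\chi\ge0$ in a half-space $y>y_0$. The rest of the integral is analytic for all $\re p>0$. Hence $X$ is singular at $p=\kappa$.

\medskip
\emph{Step 1: one series contains both dynamics and statics.} Fix $\sigma\ge0$. For $\re p\ge0$ and $m=0,1,\dots$ define
\begin{equation}
h_m(p)=\int_0^\infty\! dt\,\frac{t^me^{-\sigma t}}{m!}\int d\x\,e^{-p(r_0+ct-y)}\,u .
\end{equation}
By (i), the last exponential has modulus at most one on the support of $u$. So $h_m$ is analytic for $\re p>0$ and continuous up to the axis, and \eqref{L1} gives $|h_m|\le C_b(\sigma+b)^{-m-1}$. In particular there is a constant $M$ such that
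\begin{equation}
g_m(p)\equiv\frac1m\log|h_m(p)|\le M\qquad(m\ge1).
\end{equation}
For $|z|<\sigma+\Gamma$ we can sum under the integral,
\begin{equation}
\sum_mh_m(p)z^m=\iint e^{(z-\sigma)t}e^{-p(r_0+ct-y)}\,u\,d\x\,dt .
\label{series}
\end{equation}

For $p=ik$ the right side is $e^{-ikr_0}\tilde u(k,ck-i\sigma+iz)$. The radius of convergence $R_\sigma(k)$ of the series therefore obeys
\begin{equation}
R_\sigma(k)\ge\sigma+\Gamma(k),\qquad R_0(k)=R(k),
\label{Rsigma}
\end{equation}
and the Cauchy--Hadamard formula reads
\begin{equation}
\limsup_{m\to\infty}g_m(ik)=-\log R_\sigma(k).
\label{hadamard}
\end{equation}
For real $0<p<\Gamma/c$ we may instead choose $z=\sigma+cp$ in \eqref{series}. This gives
\begin{equation}
X(p)=e^{pr_0}\sum_mh_m(p)\,(\sigma+cp)^m .
\label{Xseries}
\end{equation}

\medskip
\emph{Step 2: convergence spreads from real wave numbers.} For real $p>0$ let
\begin{equation}
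L(p)=\int P_p(k)\log R_\sigma(k)\,dk\ \ge\ \log(\sigma+\Gamma),
\label{L}
\end{equation}
where the value $+\infty$ is allowed. Suppose that $p_1>0$ and $\log\rho<L(p_1)$. We claim that $\sum_mh_m(p)z^m$ converges uniformly for $|z|\le\rho$ and $p$ in a complex neighborhood of $p_1$.

Choose $0<\theta<1$ so close to one that
\begin{equation}
M-\theta\,[L(p_1)+M]<-\log\rho .
\label{theta}
\end{equation}
The ratio $P_p(k)/P_{p_1}(k)$ tends to one uniformly in $k$ as $p\to p_1$, so $P_p\ge\theta P_{p_1}$ in a neighborhood of $p_1$. Since $g_m-M\le0$, Eq.~\eqref{poisson} gives there
\begin{equation}
g_m(p)\le M+\theta\int P_{p_1}(k)\,[g_m(ik)-M]\,dk .
\end{equation}
The right side does not depend on $p$. By Fatou's lemma and \eqref{hadamard}, its upper limit as $m\to\infty$ is at most the left side of \eqref{theta}. Hence $|h_m(p)|\rho^m$ decays geometrically, uniformly in the neighborhood, as claimed.

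\medskip
\emph{Step 3: the static singularity stops the convergence.} Suppose that $L(p)>\log(\sigma+cp)$ for every $p\in(0,\kappa]$. By Step 2, the right side of \eqref{Xseries} is then analytic near each point of $(0,\kappa]$. It equals $X$ on $(0,\Gamma/c)$, and hence on $(0,\kappa)$ by the identity theorem. It therefore continues $X$ through $\kappa$, which contradicts Landau's theorem. So there is $p_*\in(0,\kappa]$ with
\begin{equation}
L(p_*)\le\log(\sigma+\nu),\qquad\nu=cp_* .
\label{pstar}
\end{equation}
By \eqref{L}, $\Gamma\le\nu\le c/\xi$.

\medskip
\emph{Step 4: the two bounds.} Because $p_*\le\kappa$, we have $P_\kappa\le(\kappa/p_*)P_{p_*}$. Multiply this by the nonnegative function $\log[R_\sigma/(\sigma+\Gamma)]$, integrate, and use \eqref{pstar}:
\begin{equation}
\Big\langle\log\frac{R_\sigma(k)}{\sigma+\Gamma}\Big\rangle\le\frac{c}{\xi\nu}\,\log\frac{\sigma+\nu}{\sigma+\Gamma}.
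\label{master}
\end{equation}

Take first $\sigma=0$. The function $\nu^{-1}\log(\nu/\Gamma)$ increases for $\nu\le e\Gamma$. If $c/\xi\le e\Gamma$, the right side is thus at most its value at $\nu=c/\xi$, namely $\log[c/(\xi\Gamma)]$. This proves \eqref{sum2}.

For any $\sigma$, the inequality $\log(1+a)\le a$ bounds the right side of \eqref{master} by
\[
\frac{c}{\xi}\,\frac{1-\Gamma/\nu}{\sigma+\Gamma}\le\frac{c/\xi-\Gamma}{\sigma+\Gamma}.
\]
Together with \eqref{Rsigma} this yields
\begin{equation}
\Big\langle(\sigma+\Gamma)\log\Big[1+\frac{\Gamma(k)-\Gamma}{\sigma+\Gamma}\Big]\Big\rangle\le\frac c\xi-\Gamma .
\end{equation}
As $\sigma\to\infty$ the integrand increases to $\Gamma(k)-\Gamma$, and monotone convergence proves \eqref{sum1}.

\section{Critical damping is the only optimum}

\subsection{Stability and uniqueness}

We measure the distance from the optimum by the deficit
\begin{equation}
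\delta=1-\Gamma\xi/c .
\end{equation}

\noindent\textbf{Stability.} \emph{Every admissible response satisfies}
\begin{equation}
\big\langle|\Gamma(k)-\Gamma|\big\rangle\le\delta\,c/\xi .
\label{stab1}
\end{equation}
\emph{If $\delta\le1-1/e$, then for each $\beta>0$}
\begin{equation}
|\omega(k)-ck-i\Gamma|\le\beta\,\Gamma
\label{stab2}
\end{equation}
\emph{outside a set of wave numbers of Lorentzian weight at most}
\begin{equation}
\frac{-2\log(1-\delta)}{\log(1+\beta^2)} .
\label{weight}
\end{equation}

Equation~\eqref{stab1} is \eqref{sum1} combined with $\Gamma(k)\ge\Gamma$. For the second statement, \eqref{sum2} gives $\langle\log(R^2/\Gamma^2)\rangle\le-2\log(1-\delta)$, with a nonnegative integrand. By Markov's inequality, $R^2\le(1+\beta^2)\Gamma^2$ outside a set of weight at most \eqref{weight}. Finally, \eqref{R} implies
\[
R(k)^2\ge\Gamma^2+|\omega(k)-ck-i\Gamma|^2 ,
\]
and \eqref{stab2} follows. The constants do not depend on the dimension or on the number of internal variables.

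Setting $\delta=0$ and letting $\beta\to0$ identifies the optimum.

\medskip
\noindent\textbf{Uniqueness.} \emph{At given $c$ and $\xi$ the largest return rate is $c/\xi$. Any admissible response that attains it has}
\begin{equation}
\omega(k)=ck+ic/\xi
\label{critical}
\end{equation}
\emph{for almost every $k$.}
\medskip

Linear propagation and a damping independent of $k$ are thus consequences of optimality. Neither was assumed.

When an equation of motion is given, \eqref{critical} fixes its form. Consider
\begin{equation}
\big[F(\partial_t)-Q(\partial_t)\nabla^2\big]u=\zeta ,
\end{equation}
where $\zeta$ has compact support, the flock is initially at rest, and $F,Q$ are entire functions. This covers higher derivatives, delays and finite memory, in both anchoring and imitation. Singularities of $\tilde u$ can occur only where $F(i\omega)+Q(i\omega)k^2=0$. If the response is admissible and optimal, $c^2F(s)-(s+\Gamma)^2Q(s)$ vanishes at almost every point of the line $\re s=-\Gamma$, and so vanishes identically. The operator must then be
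\begin{equation}
c^{-2}\,Q(\partial_t)\big[(\partial_t+\Gamma)^2-c^2\nabla^2\big].
\end{equation}
This is the critically damped telegraph operator times a purely temporal filter. In particular, a delay in the anchoring term of \eqref{tel} always lowers $\Gamma$ below $c/\xi$, however the friction is tuned.

Similarly, suppose the speed is coupled to finitely many other fields by isotropic linear differential equations with constant coefficients. Their determinant is a polynomial in $s=i\omega$ and $k^2$. At the optimum it vanishes for $c^2k^2=-(s+\Gamma)^2$, so it is divisible by $(s+\Gamma)^2+c^2k^2$.

\subsection{The optimum as a global attractor}

In the space of all dynamics there is no natural metric with which to define a steepest descent. One can still ask whether a flock must get worse before it can become optimal. For responses without overshoot the answer is no.

Let $u\ge0$ be admissible. Assume that $c$ is the true speed of its front: for every $0<v<c$ there is $K>0$ such that
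\begin{equation}
\int_{y>vt}u\,d\x\ge e^{-Kt}\qquad\text{for large }t .
\label{front}
\end{equation}
\emph{Then $u$ is the starting point of a one-parameter family of admissible responses $u_\alpha$, $\alpha\ge0$, with the same $c$ and $\xi$, whose return rate is continuous, never decreases, and tends to $c/\xi$.}

For $\alpha>-\Gamma$, let $\kappa(\alpha)$ be the supremum of those $p\ge0$ for which $e^{py-\alpha t}u$ is integrable in space and time. By H\"older's inequality such pairs $(\alpha,p)$ form a convex set, so $\kappa(\alpha)$ is concave. It is at least $(\alpha+\Gamma)/c$ by \eqref{L1}. Since $u\ge0$, $\kappa(0)=1/\xi$ is finite, and so $\kappa(\alpha)$ is finite and continuous everywhere. Put
\begin{equation}
u_\alpha(\x,t)=e^{-\alpha t/\ell}\,u(\x/\ell,t/\ell),\qquad\ell=\xi\,\kappa(\alpha).
\end{equation}
This adds a uniform decay and then rescales space and time to restore the range. The response $u_\alpha$ has front speed $c$, range $\ell/\kappa(\alpha)=\xi$ and return rate
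\begin{equation}
\Gamma_\alpha=\frac{\alpha+\Gamma}{\xi\,\kappa(\alpha)} .
\end{equation}
For a positive concave function on $(-\Gamma,\infty)$, the ratio $\kappa(\alpha)/(\alpha+\Gamma)$ is nonincreasing. Hence $\Gamma_\alpha$ never decreases. Equation~\eqref{front} gives $\kappa(\alpha)\le(\alpha+K)/v$ for $\alpha\ge0$, so $\lim\Gamma_\alpha\ge v/\xi$ for every $v<c$. With \eqref{basic}, this proves the claim.

By \eqref{stab2} and \eqref{weight}, the dispersion relation converges to \eqref{critical} in Lorentzian measure along this path. The same holds along any other path, at fixed $c$ and $\xi$, on which $\delta\to0$.

\section{Exact minimum of the return time at finite threshold}
\label{finite}

So far we have optimized the rate $\Gamma$. For one natural perturbation the return time itself can be minimized exactly. A stimulus at the origin holds the flock in a stationary profile $\chi(\x)$ and is removed at $t=0$, as when a predator gives up. Let $r(q)$ be the supremum of $|\x|$ over the points where $|\chi|>1/q$, or zero if there are none.

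If information travels no faster than $c$, then $u=\chi$ for $|\x|>ct$. Every such dynamics with this profile therefore has
\begin{equation}
\tau(q)\ge r(q)/c .
\label{lower}
\end{equation}

\subsection{Linear speed control in $d=1,2,3$}

\emph{At critical damping, Eq.~\eqref{tel} attains \eqref{lower} at every threshold in $d=1,2,3$, without overshoot.}

For $\varepsilon=0$ the Green's function is $e^{-\gamma t}E_d(r,t)$, where $r=|\x|$ and $E_d$ belongs to the free wave equation:
\begin{gather}
E_1=\frac{\Theta(ct-r)}{2c},\qquad E_2=\frac{\Theta(ct-r)}{2\pi c\sqrt{c^2t^2-r^2}},\nonumber\\
E_3=\frac{\delta(t-r/c)}{4\pi c^2r}.
\end{gather}
Here $\Theta$ is the step function. Positivity of such kernels also underlies the maximum principle of \cite{mawhin}. For a stimulus of strength $\zeta_0>0$,
\begin{equation}
u(r,t)=\zeta_0\int_t^\infty e^{-\gamma t'}E_d(r,t')\,dt' ,
\end{equation}
so each bird returns monotonically. For $r<ct\le ct'$ we have $0\le E_d(r,t')\le E_d(ct,t')$ in $d=1,2$, and $E_3(r,t')=0$. Thus $0\le u(r,t)\le\chi(ct)$ behind the front. Ahead of the front $u=\chi(r)$, which is proportional to $e^{-r/\xi}$, $K_0(r/\xi)$ or $e^{-r/\xi}/r$ and is decreasing. Hence
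\begin{equation}
\sup_\x|u(\x,t)|=\chi(ct),\qquad\tau(q)=r(q)/c .
\end{equation}

Conversely, suppose that some dynamics with the same profile and front speed attains \eqref{lower} for all large $q$, with $\int|u|\,d\x$ bounded on bounded time intervals. Fix $t_1>0$ and set $u=\chi$ for $t<0$. The difference $u(\x,t-t_1)-u(\x,t)$ vanishes for $|\x|>ct$ and has time integral $t_1\chi$. It decays at rate at least $c/\xi$, because $r(q)/\log q\to\xi$. It is therefore admissible and optimal. Its transform is $(e^{-i\omega t_1}-1)\tilde u$ plus an entire function, so $\tilde u$ is singular at the frequencies \eqref{critical} for almost every $k$.

\subsection{Nonlinear speed control in $d=1$}

Let the anchoring derive from a potential $V=\Phi^2/2$, where $\Phi(0)=0$ and $\Phi'$ is locally Lipschitz and positive for $u>0$. We allow a locally Lipschitz friction $\eta(u)$:
\begin{equation}
\partial_t^2u+\eta(u)\,\partial_tu+V'(u)-c^2\partial_x^2u=\zeta .
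\label{nonlin}
\end{equation}
Let $U$ solve $\dot U=-\Phi(U)$ with $U(0)=u_0>0$. Since $\ddot U=V'(U)$, the stimulus $\zeta=2c\,\Phi(u_0)\delta(x)$ maintains the profile $\chi(x)=U(|x|/c)$.

\emph{The friction law}
\begin{equation}
\eta(u)=2\Phi'(u)
\label{nlcrit}
\end{equation}
\emph{attains \eqref{lower} for every amplitude and threshold. The minimum return time is}
\begin{equation}
\tau(q)=\int_{1/q}^{u_0}\frac{du}{\sqrt{2V(u)}}\qquad(1/q<u_0).
\label{nltau}
\end{equation}

Put $A_\pm=\partial_tu\pm c\,\partial_xu+\Phi(u)$. With \eqref{nlcrit} and $\zeta=0$, direct expansion shows that \eqref{nonlin} is equivalent to either of
\begin{equation}
\big[\partial_t\mp c\,\partial_x+\Phi'(u)\big]A_\pm=0 .
\label{factor}
\end{equation}
Together with $\partial_tu=(A_++A_-)/2-\Phi(u)$, these form a semilinear transport system. Its bounded solutions are unique, by Gronwall's inequality along characteristics. The solution after the removal of the stimulus is
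\begin{equation}
u(x,t)=U\big(\max\{t,|x|/c\}\big).
\end{equation}
Indeed, it has the right initial data. It gives $A_+=0$ for $x>-ct$ and $A_+=2\Phi(\chi)$ for $x<-ct$, where $c\chi'=\Phi(\chi)$. Both expressions solve \eqref{factor}. The jump between them lies on a characteristic of $\partial_t-c\,\partial_x$, so it produces no delta function. Therefore $\sup_xu=U(t)=\chi(ct)$, which gives equality in \eqref{lower} and the value \eqref{nltau}.

No larger friction is optimal at all thresholds. For any $\eta$, d'Alembert's formula gives
\[
u(0,t)=\chi(ct)-\frac1{2c}\iint\big[\eta\,\partial_tu+V'\big]\,dx\,dt' ,
\]
integrated over the backward cone of $(0,t)$, whose area is $ct^2$. Up to $O(t)$, in this cone $u=u_0$, while $\partial_tu$ equals $-\Phi(u_0)$ on the half where $|x|<ct'$ and vanishes on the rest. Thus
\begin{equation}
u(0,t)-\chi(ct)=\frac{t^2}{4}\,\Phi\,(\eta-2\Phi')\Big|_{u_0}+O(t^3).
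\end{equation}
If $\eta(u_0)>2\Phi'(u_0)$, this is positive at small $t$. The inequality \eqref{lower} is then strict for thresholds between $\chi(ct)$ and $u(0,t)$.

For a harmonic potential, \eqref{nlcrit} is $\gamma=\omega_0$. The marginal potential of \cite{marginal} is quartic near its minimum. For $V=\lambda^2u^4/2$ we obtain $\eta=4\lambda|u|$ and $\tau=(q-1/u_0)/\lambda$. In this noiseless setting the critical friction vanishes at the cruising speed, and the best return time grows linearly in $q$.

\section{How can the bounds be compared with data?}

The rates $\Gamma(k)$ and the length $\xi$ can be obtained from spontaneous fluctuations \cite{spatio}. At equilibrium the fluctuation--dissipation theorem connects these to the response.

For a linear, translation-invariant dynamics driven by white noise, equilibrium is not needed. Let $G$ be the response to one noise impulse, and assume that it obeys (i) and (ii). The equal-time correlation is proportional to the time integral of
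\[
\int G(\x+\x',t)\,G(\x',t)\,d\x' .
\]
This function has front speed $2c$ and mode rates $2\Gamma(k)$. If the correlation satisfies (iii), we can apply \eqref{sum1} to it. The factors of two cancel, so \eqref{sum1} holds with $\xi$ equal to the correlation length.

Data cover only a finite window $k_1<k<k_2$, with $k_1\ge0$. Since $\Gamma(k)$ is even and positive, any window gives
\begin{equation}
\frac{2\xi^2}{\pi}\int_{k_1}^{k_2}\frac{\Gamma(k)\,dk}{1+k^2\xi^2}\le c .
\label{test}
\end{equation}
Spontaneous fluctuations thus give a lower bound on the fastest signal speed, even when no wave is seen. For the overdamped Langevin law $\Gamma(k)=D(k^2+\xi^{-2})$, Eq.~\eqref{test} becomes
\begin{equation}
k_2-k_1\le\frac{\pi c}{2D}.
\end{equation}
Diffusive relaxation cannot extend over a wider window, however large the correlation length. If $c$ is measured independently, the single number $\Gamma\xi/c$ tells how close the flock is to the optimum, with no need to estimate inertia and friction separately.

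\section{In what sense is critical damping optimal?}

The return time of \cite{source} refers to one bird at a fixed position, whereas ours refers to the whole flock. At finite threshold the distinction matters. In $d=1$ the wake of a pulse $u_0\delta(x)$ is\footnote{This differs from the expression printed in \cite{source} by a factor $1/2$ in the first term and by the sign of the second.}
\begin{equation}
\frac{u_0e^{-\gamma t}}{2c}\,(\gamma+\partial_t)\,I_0\Big(\varepsilon\sqrt{t^2-x^2/c^2}\Big),
\end{equation}
a power series in $\varepsilon^2$ with positive coefficients. At fixed $\gamma$, the return time of one bird, when positive, therefore increases smoothly with $\varepsilon^2$ across the critical line. The corner found in \cite{source} comes from the envelope prescription. A slightly underdamped bird crosses a given threshold a little earlier, as does the single oscillator of \cite{lelas}. Section~\ref{finite} shows that this brings no gain to a flock released from a stimulus, which must wait for the birds at the front. Optimal damping has also been studied for two coupled oscillators \cite{arnold}, where the constraints are the masses and stiffnesses rather than a speed and a range.

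The closest general results come from other fields. Poulin \cite{poulin} and Kastoryano and Eisert \cite{kastoryano} bounded correlation lengths by a propagation speed divided by a relaxation rate, and Eq.~\eqref{basic} is of that type. Heller, Serantes, Spali\'nski and Withers used the pointwise causality bound on complex frequencies to constrain the Taylor coefficients of an analytic dispersion relation \cite{heller1}. They also showed that a sound mode traveling at the limiting speed is exactly linear \cite{heller2}, which is the nearest precedent of our uniqueness statement. Recent developments include \cite{gavassino,pajer,creminelli}, and a sum rule over the branches of a finite model at fixed $k$ \cite{serantes}. Equations~\eqref{sum1} and \eqref{sum2} instead integrate over real $k$, involve the static range, and require no analytic branch. To our knowledge they are new, as is the resulting stability estimate.

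The tools have a long history. Analyticity in the frame of the front goes back to Leontovich \cite{leontovich,llosa}. Step 2 adapts the classical argument of Hartogs on power series with analytic coefficients \cite{hormander}, and logarithmic integral constraints are familiar from Bode's theory of feedback \cite{bode}. Factorizations like \eqref{factor} are known for nonlinear ordinary differential equations \cite{rosu}.

\section{Conclusions}

The optimality of critical damping does not depend on the telegraph model in which it was found. Among all admissible responses with given front speed and range, it has the largest return rate in every dimension. Every optimal response has its dispersion relation, and every nearly optimal response has nearly that dispersion relation. For the removal of a point stimulus, the optimum is exact at all thresholds in $d\le3$ for linear control and in $d=1$ for nonlinear control.

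These results concern an infinite system with a sharp front, and properties (i)--(iii) must be checked in any particular model. Discrete networks with instantaneous coupling have only an approximate front, and finite flocks have reflecting borders. These two cases, and the exact nonlinear optimum in $d>1$, remain open.

If selection has favored fast recovery at a given range, speed disturbances should propagate linearly and decay at a rate close to $c/\xi$ at most wavelengths of order $\xi$ or longer. This prediction holds whatever the mechanism by which individual birds control their speed.

\end{document}
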